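\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\ve}[1]{\boldsymbol{#1}}

\begin{document}

\title[Knot points: a short proof]{A short proof of the Preiss--Saito theorem on knot points}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A typical continuous function has, almost everywhere,
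both upper Dini derivatives equal to $\infty$ and both lower ones equal to $-\infty$.
Preiss and Saito showed that its set of exceptional points
has precisely the properties of a typical $F_{\sigma}$ set.
We give a short, self-contained proof of their theorem.
It combines a general criterion for an $F_{\sigma}$ set to be typical
with a perturbation of a piecewise linear function,
and needs neither the Banach--Mazur game nor a zero-one law.
\end{abstract}

\maketitle

\section{Introduction}
The differentiability of continuous functions has been studied
by means of Baire category ever since
Banach~\cite{Banach} and Mazurkiewicz~\cite{Mazurkiewicz} found that
the functions differentiable at some point form a meagre set.
We first fix the language of the subject.

Let $I=[0,1]$, and let $C(I)$ be the space of continuous real functions on $I$
with the supremum norm $\lVert\cdot\rVert$.
A subset of a Polish space is \emph{residual} if it contains a dense $G_{\delta}$ set.
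A property holds for a \emph{typical} point of the space
if it holds throughout a residual set.

\begin{definition}
 The \emph{Dini derivatives} $D^+f(x)$ and $D_+f(x)$ of $f\in C(I)$ are
 the upper and lower limits of $\bigl(f(y)-f(x)\bigr)/(y-x)$ as $y\downarrow x$;
 letting $y\uparrow x$ instead gives $D^-f(x)$ and $D_-f(x)$.
 We call $x\in I$ a \emph{knot point} of $f$ if
 \[
  D^+f(x)=D^-f(x)=\infty\quad\text{and}\quad D_+f(x)=D_-f(x)=-\infty,
 \]
 the two undefined derivatives being disregarded when $x$ is $0$ or $1$.
 The complement in $I$ of the set of knot points is denoted by $N(f)$.
\end{definition}

Jarn\'{\i}k~\cite{Jarnik} proved that $N(f)$ has measure zero for a typical $f$.
Preiss and Zaj\'{\i}\v{c}ek, in unpublished work announced in \cite{Zajicek},
determined all $\sigma$-ideals that can replace the null sets in this statement.
Preiss and Saito~\cite{PreissSaito} then did the same
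for arbitrary families of sets (Theorem~\ref{theorem:main} below).
Their proof, which is also part of Saito's thesis~\cite{thesis},
is the only one known to us.
It introduces an analytic relation between functions and sequences of compact sets,
applies a topological zero-one law,
and builds a strategy in the Banach--Mazur game
that controls a growing number of nested compact subsets of $N(f)$ simultaneously.

Our aim is to give a simpler proof.
The main observation is that nested sets never have to be controlled
in the same place:
it is enough to take finitely many \emph{disjoint} intervals
and to look at \emph{one} of the compact sets in each
(Theorem~\ref{theorem:criterion}).
This reduction has nothing to do with functions,
and what it leaves to be proved about $C(I)$ requires no inductive construction.

Section~2 states the theorem, and Section~3 collects some elementary facts.
In Section~4 we prove the criterion and deduce the theorem from a key proposition,
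which is established in Section~5.

\begin{remark}
 Several ingredients are adapted from \cite{PreissSaito}:
 the exhaustion of $N(f)$ by closed sets,
 the location of their points by maximising $f(y)-jy$,
 the addition of narrow bumps of a fixed height along a fine net,
 and the appeal to the Baire property of analytic sets.
 The language of category-preserving maps is taken from
 Melleray and Tsankov~\cite{MellerayTsankov}.
 No result of either paper is assumed.
\end{remark}

\section{Statement of the main theorem}
\subsection{Residual families of $F_{\sigma}$ sets}
Let $\K$ be the compact space of closed subsets of $I$ with the Hausdorff metric $d$.
The empty set is an isolated point of $\K$, at distance $1$ from all others.
Put $\N=\{1,2,\dots\}$, and let $\K_{\nearrow}^{\N}$ be
the closed subspace of $\K^{\N}$ defined by $K_1\subset K_2\subset\cdots$.
The symbol $\F_{\sigma}$ stands for the family of $F_{\sigma}$ subsets of $I$.

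\begin{definition}[\cite{Saito}]\label{definition:residual}
 A family $\F\subset\F_{\sigma}$ is \emph{residual} if
 $\bigcup_{n}K_n\in\F$ for a typical $(K_n)\in\K^{\N}$.
\end{definition}

Saito showed that increasing sequences lead to the same notion.
We shall not use this fact,
but it will drop out of our argument in Section~\ref{subsec:increasing}.

\begin{theorem}[\cite{Saito}]\label{theorem:Saito}
 A family $\F\subset\F_{\sigma}$ is residual if and only if
 $\bigcup_{n}L_n\in\F$ for a typical $(L_n)\in\K_{\nearrow}^{\N}$.
\end{theorem}

\subsection{The main theorem}
The result to be proved is the following.

\begin{theorem}[Main Theorem, \cite{PreissSaito}]\label{theorem:main}
 Let $\Sc$ be any family of subsets of $I$.
 Then $N(f)\in\Sc$ for a typical $f\in C(I)$
 if and only if $\Sc\cap\F_{\sigma}$ is residual.
\end{theorem}

\section{Basic properties of $\K$ and $N_j(f)$}
\subsection{The space $\K$}
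By a \emph{window} we mean an interval $[a,b]$
with $a$, $b$ rational and $0<a<b<1$.
For $K\in\K$, let $\bar{B}(K,\varepsilon)$ be
the closed $\varepsilon$-neighbourhood of $K$ in $I$, which is empty if $K$ is.
Recall that the finite subsets of any dense subset of $I$ are dense in $\K$.

\begin{lemma}\label{lem:K}
 \begin{enumerate}
  \item Given $x\in I$, a typical $K\in\K$ does not contain $x$.
  \item For a window $J$, the map $K\mapsto K\cap J$ is continuous
        at each $K\in\K$ that contains neither endpoint of $J$.
  \item The union map $\K^r\to\K$ is continuous and open for each $r\ge0$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 (1) The set $\{K\in\K\mid x\notin K\}$ is open and dense.

 (2) If $d(K,L)$ is less than $1$ and less than
 the distance from $K$ to the endpoints of $J$,
 then $d(K\cap J,L\cap J)\le d(K,L)$.

 (3) Continuity is clear.
 If $d(L,K_1\cup\dots\cup K_r)\le\varepsilon<1$, then the sets
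 $L_i=L\cap\bar{B}(K_i,\varepsilon)$ have union $L$
 and satisfy $d(L_i,K_i)\le\varepsilon$.
\end{proof}

\subsection{The sets $N_j(f)$}
The \emph{sides} of a point $x\in I$ are the intervals $[0,x]$ and $[x,1]$.

\begin{definition}
 For $f\in C(I)$ and $j\in\N$, let $N_j(f)$ consist of those $x\in I$
 for which there are a sign $\sigma\in\{1,-1\}$ and a side $S$ of $x$ such that
 \begin{equation}\label{eq:Nj}
  \sigma\bigl(f(y)-f(x)\bigr)\le j\lvert y-x\rvert
 \end{equation}
 for all $y\in S$.
\end{definition}

These sets increase with $j$, and trivially contain $0$ and $1$.

\begin{proposition}\label{prop:Nj}
 \begin{enumerate}
  \item For every $f\in C(I)$, the set $(0,1)\cap\bigcup_jN_j(f)$
        equals $(0,1)\cap N(f)$ and is dense in $I$.
  \item Each $N_j(f)$ is closed, and $N_j\colon C(I)\to\K$ is a Borel map.
  \item We have $N(f)\subset(0,1)$ for a typical $f\in C(I)$.
 \end{enumerate}
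\end{proposition}

\begin{proof}
 (1) Let $x\in(0,1)$.
 As $f$ is bounded, $D^+f(x)<\infty$ holds exactly when
 the quotient $\bigl(f(y)-f(x)\bigr)/(y-x)$ is bounded above on all of $(x,1]$.
 The other three Dini derivatives behave likewise, which gives the equality.
 If $z$ maximises $f(y)-jy$ over $y\in[x,1]$,
 then $z\in N_j(f)$ and $0\le z-x\le2\lVert f\rVert/j$. This gives density.

 (2) For a fixed sign and a fixed choice of left or right,
 \eqref{eq:Nj} passes to limits in $(f,x)$.
 Hence $\{(f,x)\mid x\in N_j(f)\}$ is closed in $C(I)\times I$.
 By compactness, the set $\{f\mid N_j(f)\cap A\ne\emptyset\}$ is closed
 for closed $A\subset I$, and so $F_{\sigma}$ for open $A\subset I$.
 Therefore $N_j$ is Borel.

 (3) If $0\in N(f)$, then for some $\sigma$ and $j$ we have
 $\sigma\bigl(f(y)-f(0)\bigr)\le jy$ on $I$.
 For given $\sigma$ and $j$ this defines a closed subset of $C(I)$.
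 It is nowhere dense, since it contains no function
 $q(y)+\sigma\varepsilon\sqrt{y}$ with $q$ a polynomial and $\varepsilon>0$.
 The point $1$ is treated symmetrically.
\end{proof}

\section{A criterion for typicality and a key proposition}
We use two textbook facts.
A Borel map between Polish spaces has a continuous restriction
to some dense $G_{\delta}$ set \cite[Theorem~8.38]{Kechris},
and an analytic subset of a Polish space
has the Baire property \cite[Theorem~21.6]{Kechris}.

\subsection{Category-preserving maps}
A map between Polish spaces, continuous or not,
will be called \emph{category-preserving}
if the preimage of every residual set is residual.
It suffices to test this on dense open sets.
The property survives composition,
and restriction to an open or a dense $G_{\delta}$ subset of the domain.

The next lemma is known;
see \cite[Section~2.2]{Melleray},
where it is related to Dougherty's lemma and to work of Tikhonov.
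We include the proof.

\begin{lemma}\label{lem:transfer}
 Let $\Phi\colon X\to Y$ be a continuous map between Polish spaces.
 \begin{enumerate}
  \item The map $\Phi$ is category-preserving if and only if
        $\Phi(U)$ is somewhere dense for every nonempty open $U\subset X$.
        In particular, this holds if $\Phi$ is open.
  \item If $\Phi$ is category-preserving and has dense image,
        then an arbitrary set $A\subset Y$ is residual
        if and only if $\Phi^{-1}(A)$ is residual.
 \end{enumerate}
\end{lemma}

\begin{proof}
 (1) By the Baire category theorem, each condition says that
 the preimage of every closed nowhere dense set has empty interior.

 (2) One implication is the definition.
 For the other, let $G\subset\Phi^{-1}(A)$ be a dense $G_{\delta}$ set.
 The analytic set $\Phi(G)\subset A$ has the Baire property.
 If it were not residual, then $\Phi(G)\cap V$ would be meagre
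 for some nonempty open $V\subset Y$, and so $G\cap\Phi^{-1}(V)$ would be meagre.
 This is impossible because $\Phi^{-1}(V)$ is open and nonempty.
\end{proof}

\subsection{The criterion}
Let $P$ be a nonempty Polish space,
and let $E_j\colon P\to\K$, $j\in\N$, be Borel maps
with $E_1(p)\subset E_2(p)\subset\cdots$ for all $p\in P$. Put
\[
 E(p)=(0,1)\cap\bigcup_{j=1}^{\infty}E_j(p).
\]

\begin{definition}
 The sequence $(E_j)$ is \emph{locally typical} if,
 for all pairwise disjoint windows $J_1,\dots,J_r$ and all $j_1,\dots,j_r\in\N$,
 the map
 \begin{equation}\label{eq:Phi}
  \Phi\colon P\to\K^r,\qquad
  \Phi(p)=\bigl(E_{j_1}(p)\cap J_1,\dots,E_{j_r}(p)\cap J_r\bigr)
 \end{equation}
 is category-preserving.
\end{definition}

\begin{theorem}\label{theorem:criterion}
 Suppose that $(E_j)$ is locally typical
 and that $E(p)$ is dense in $I$ for a typical $p$.
 Then, for any family $\Sc$ of subsets of $I$,
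 we have $E(p)\in\Sc$ for a typical $p\in P$
 if and only if $\Sc\cap\F_{\sigma}$ is residual.
\end{theorem}

We shall cut $E(p)$ into a sequence of disjoint compact sets,
following a list of instructions that is chosen independently of $p$,
and apply Lemma~\ref{lem:transfer} to the resulting map.

\subsubsection{Cutting $E(p)$ into compact sets}
By local typicality with $r=1$ and Lemma~\ref{lem:K}~(1),
the set $E(p)$ contains no rational number for a typical $p$.
Passing to a dense $G_{\delta}$ subset of $P$
affects neither the hypotheses nor the conclusion of the theorem.
We therefore assume that each $E_j$ is continuous
and that \emph{every} $E(p)$ is a dense set of irrationals.
By Lemma~\ref{lem:K}~(2), the map $p\mapsto E_j(p)\cap J$
is then continuous for every $j$ and every window $J$.

The \emph{rank} of $x\in E(p)$ is the least $j$ with $x\in E_j(p)$.
For a window $J$, let $j(J,p)$ be the least rank that occurs in $J$, and let
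\[
 M_J(p)=E_{j(J,p)}(p)\cap J
\]
be the nonempty compact set of points of $J$ having this rank.
Since $\emptyset$ is isolated in $\K$,
the number $j(J,p)$ is a locally constant function of $p$.
A point of rank $j$ lies in a window $J$
missing the closed set $\bigcup_{i<j}E_i(p)$, and then it belongs to $M_J(p)$.
Thus $E(p)=\bigcup_JM_J(p)$.

Let $\C$ be the countable discrete space of all finite sets of windows,
the empty set included.
Let $\Omega$ consist of the sequences $\ve{c}=(c_n)\in\C^{\N}$
such that every window belongs to some $c_n$.
This is a $G_{\delta}$ subset of $\C^{\N}$, hence a Polish space.
It has a base consisting of the sets $[c_1,\dots,c_m]$, $m\ge0$,
of all its members with the given first $m$ terms,
and these sets are all nonempty.
For $(p,\ve{c})\in P\times\Omega$, define
$\kappa(p,\ve{c})=\bigl(K_n(p,\ve{c})\bigr)_{n\in\N}$ by
\[
 K_n(p,\ve{c})=\bigcup_{J\in c_n}M_J(p)\setminus
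 \bigcup_{J\in c_1\cup\dots\cup c_{n-1}}M_J(p).
\]
The first $m$ terms depend only on $p$ and $c_1,\dots,c_m$, and
\begin{equation}\label{eq:union}
 \bigcup_{n=1}^{\infty}K_n(p,\ve{c})=E(p).
\end{equation}

\subsubsection{The initial terms and the tail}

\begin{claim}\label{claim:head}
 Fix $\ve{c}\in\Omega$ and $m\in\N$.
 Every $p_0\in P$ has an open neighbourhood $U$ on which
 $p\mapsto\bigl(K_1(p,\ve{c}),\dots,K_m(p,\ve{c})\bigr)$
 is a continuous category-preserving map into $\K^m$.
\end{claim}

\begin{proof}
 Choose $U$ so that $j(J,p)=j(J,p_0)$
 for all $p\in U$ and $J\in c_1\cup\dots\cup c_m$.
 Cutting these windows $J$ at all of their endpoints,
 we obtain finitely many windows $Q$ with disjoint interiors.
 For $n\le m$, let $T_n$ be the set of pairs $(Q,j)$ such that
 $Q\subset J$ and $j=j(J,p_0)$ for some $J\in c_n$.
 For $p\in U$, call $E_j(p)\cap Q$ the \emph{piece} of such a pair.
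 All its points are irrational and have rank exactly $j$,
 so different pairs have disjoint pieces.
 The pieces of the pairs in $T_n$ make up $\bigcup_{J\in c_n}M_J(p)$.
 Hence $K_n(p,\ve{c})$ is the union of the pieces of the pairs in
 $T_n\setminus(T_1\cup\dots\cup T_{n-1})$.

 At $p_0$ the pieces are finitely many disjoint compact sets,
 each lying in the interior of its window $Q$.
 We can therefore cover each piece by the interiors of finitely many windows
 contained in its $Q$, in such a way that
 all the windows $J_1,\dots,J_r$ used are pairwise disjoint.
 By continuity, the same windows cover the same pieces for all $p\in U$,
 once $U$ is small enough.
 Put $j_i=j$ if $J_i$ was chosen for the pair $(Q,j)$.
 Then $\{1,\dots,r\}$ splits into disjoint, possibly empty,
 sets $R_1,\dots,R_m$ such that
 \[
  K_n(p,\ve{c})=\bigcup_{i\in R_n}\bigl(E_{j_i}(p)\cap J_i\bigr)
  \qquad(p\in U,\ n\le m).
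 \]
 On $U$, our map is thus the continuous category-preserving map \eqref{eq:Phi}
 followed by a product of union maps,
 which is continuous and open by Lemma~\ref{lem:K}~(3).
\end{proof}

In particular, $\kappa$ is a continuous map from $P\times\Omega$ to $\K^{\N}$.

\begin{claim}\label{claim:tail}
 Let $(p,\ve{c})\in P\times\Omega$ and $m\ge0$.
 The closure of $\kappa(\{p\}\times[c_1,\dots,c_m])$ contains
 every member of $\K^{\N}$ that begins with $K_1(p,\ve{c}),\dots,K_m(p,\ve{c})$.
\end{claim}

\begin{proof}
 Let $F$ be a finite set of rationals in $(0,1)$, and let $\varepsilon>0$.
 The compact set
 \[
  \bigcup_{n\le m}K_n(p,\ve{c})=\bigcup_{J\in c_1\cup\dots\cup c_m}M_J(p)
 \]
 contains no rational,
 so each point of $F$ lies in a window of length less than $\varepsilon$ that misses it.
 Redefine $c_{m+1}$ to consist of these windows, one for each point.
 The $(m+1)$st term then becomes $\bigcup_{J\in c_{m+1}}M_J(p)$,
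 which is within $\varepsilon$ of $F$
 because each $M_J(p)$ is a nonempty subset of $J$.
 Such sets $F$ are dense in $\K$.
 Repeating the step with $c_{m+2},c_{m+3},\dots$,
 we can approximate any finite number of prescribed further terms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:criterion}]
 A nonempty open subset of $P\times\Omega$ contains a set
 $U\times[c_1,\dots,c_m]$ with $U$ as in Claim~\ref{claim:head}.
 The image $D$ of $U$ under the map in that claim is somewhere dense in $\K^m$.
 By Claim~\ref{claim:tail}, the closure of $\kappa(U\times[c_1,\dots,c_m])$
 contains $\bar{D}\times\K\times\K\times\cdots$, which has nonempty interior.
 Hence $\kappa$ is category-preserving.
 Its image is dense, by Claim~\ref{claim:tail} with $m=0$.

 Lemma~\ref{lem:transfer}~(2) thus applies to $\kappa$,
 and it also applies to the projection $\pi\colon P\times\Omega\to P$.
 By \eqref{eq:union},
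 \[
  \kappa^{-1}\Bigl(\Bigl\{(K_n)\in\K^{\N}\Bigm|\bigcup_nK_n\in\Sc\Bigr\}\Bigr)
  =\pi^{-1}\bigl(\{p\in P\mid E(p)\in\Sc\}\bigr),
 \]
 so one of the two sets in braces is residual if and only if the other is.
\end{proof}

\subsection{Increasing sequences}\label{subsec:increasing}
As a first application we recover Saito's theorem.
Nothing later depends on this subsection.

\begin{proof}[Proof of Theorem~\ref{theorem:Saito}]
 Take $P=\K_{\nearrow}^{\N}$ and $E_j(\ve{L})=L_j$ for $\ve{L}=(L_n)\in P$.
 The sequences whose terms contain no rational form a $G_{\delta}$ set.
 It is dense, as we see by replacing each $L_n$ with $D\cap\bar{B}(L_n,\varepsilon)$,
 where $D$ is a finite set of irrationals with $\bar{B}(D,\varepsilon)=I$.
 The sequences with dense union also form a dense $G_{\delta}$ set,
 since we may replace $L_n$ with $I$ for all large $n$.
 So for a typical $\ve{L}$, the set $E(\ve{L})$ is dense and equals $\bigcup_nL_n$.

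 It remains to check local typicality.
 Let $\Phi$ be as in \eqref{eq:Phi} and let $W\subset\K^r$ be open and dense.
 Given $\ve{L}\in P$ whose terms contain no rational and $\varepsilon\in(0,1)$,
 choose $(F_i)\in W$ with $F_i\subset\Int J_i$ and
 $d(F_i,L_{j_i}\cap J_i)<\varepsilon$.
 Let $L_n'$ agree with $L_n$ outside the windows $J_i$, and set
 \[
  L_n'\cap J_i=
  \begin{cases}
   F_i\cap\bar{B}(L_n\cap J_i,\varepsilon)&\text{if $n\le j_i$};\\
   F_i\cup(L_n\cap J_i)&\text{if $n>j_i$}.
  \end{cases}
 \]
 Then $\ve{L}'\in P$, $d(L_n',L_n)\le\varepsilon$ for all $n$,
 and $\Phi(\ve{L}')=(F_i)$.
 By Lemma~\ref{lem:K}~(2), $\Phi$ is continuous at $\ve{L}'$.
 Hence $\Phi^{-1}(W)$ has dense interior,
 and Theorem~\ref{theorem:criterion} applies.
\end{proof}

\subsection{Key Proposition}

\begin{proposition}[Key Proposition]\label{prop:key}
 The sequence of maps $N_j\colon C(I)\to\K$ is locally typical.
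\end{proposition}

\begin{proof}[Proof of Theorem~\ref{theorem:main} from the key proposition]
 Take $P=C(I)$ and $E_j=N_j$.
 The hypotheses of Theorem~\ref{theorem:criterion} hold by
 the key proposition and Proposition~\ref{prop:Nj}~(1),~(2).
 By Proposition~\ref{prop:Nj}~(1),~(3), we have $E(f)=N(f)$ for a typical $f$,
 so its conclusion is the main theorem.
\end{proof}

\section{Proof of the key proposition}
Fix pairwise disjoint windows $J_1,\dots,J_r$ and $j_1,\dots,j_r\in\N$, and write
$\Phi(g)=\bigl(N_{j_i}(g)\cap J_i\bigr)_{i\le r}$.
Fix also a dense open set $W\subset\K^r$, a function $f_0\in C(I)$, and $h>0$.
It suffices to find an interior point of $\Phi^{-1}(W)$ within $3h$ of $f_0$.
We first solve a finite version of this problem.

\subsection{Polygons}
\begin{definition}
 A \emph{polygon} is a pair $(f,H)$, where $H\subset I$ is a finite set
 containing $0$ and $1$, whose points are called \emph{nodes},
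 and $f\in C(I)$ is affine between consecutive nodes.
 It is \emph{admissible} if the following hold for each $j\in\{j_1,\dots,j_r\}$:
 \begin{enumerate}
  \item[(a)] $\lVert f-f_0\rVert<h$, and no endpoint of any $J_i$ is a node;
  \item[(b)] $\lvert f(y)-f(x)\rvert+j\lvert y-x\rvert<h$
             for consecutive nodes $x$, $y$;
  \item[(c)] $\lvert f(y)-f(x)\rvert\ne j\lvert y-x\rvert$
             for distinct nodes $x$, $y$.
 \end{enumerate}
\end{definition}

Admissible polygons exist.
Indeed, interpolating $f_0$ on a sufficiently fine set $H$
that avoids the endpoints of the windows $J_i$ gives (a) and (b).
A small change of the values at the nodes then gives (c),
which excludes only finitely many hyperplanes in $\R^H$.

\begin{remark}\label{remark:nodes}
 Let $x$ be a node of an admissible polygon $(f,H)$, let $S$ be a side of $x$,
 and let $j\in\{j_1,\dots,j_r\}$.
 If \eqref{eq:Nj} holds, with a given sign, for all \emph{nodes} $y\in S$,
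 then it holds \emph{strictly} for all $y\in S\setminus\{x\}$.
 At the nodes this follows from (c),
 and between consecutive nodes both sides of \eqref{eq:Nj} are affine in $y$.
\end{remark}

\begin{lemma}\label{lem:polygon}
 There is an admissible polygon $(f,H)$ with
 $\bigl(H\cap N_{j_i}(f)\cap J_i\bigr)_{i\le r}\in W$.
\end{lemma}

\begin{proof}
 Start with any admissible polygon $(f,H)$, and put $A_i=H\cap N_{j_i}(f)\cap J_i$.
 These sets are disjoint because the windows are.
 For a small $\delta>0$, choose $(F_i)\in W$
 with each $F_i$ finite and $d(F_i,A_i)<\delta$.
 We split each node in $A_i$ into the nearby points of $F_i$, by setting
 \[
  H'=\Bigl(H\setminus\bigcup_iA_i\Bigr)\cup\bigcup_iF_i.
 \]
 For $x\in H'$, let $\theta(x)$ be the nearest point of $H$.
 If $\delta$ is small enough, then $\theta\colon H'\to H$
 is a nondecreasing surjection that moves points by less than $\delta$,
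 and for $x\in H'$ we have
 \begin{equation}\label{eq:theta}
  x\in J_i\iff\theta(x)\in J_i,\qquad x\in F_i\iff\theta(x)\in A_i.
 \end{equation}
 Extend $\theta$ to $I$ by linear interpolation, and let $g=f\circ\theta$.
 Consecutive points of $H'$ are sent to equal or consecutive points of $H$,
 so $(g,H')$ is a polygon; it satisfies (a) and (b) when $\delta$ is small.

 Consider the slope of the chord of $g$ between distinct $x,y\in H'$.
 If $\theta(x)=\theta(y)$, it is $0$.
 Otherwise, it is as close as we please, for small $\delta$,
 to the slope of the chord of $f$ between $\theta(x)$ and $\theta(y)$;
 by (c) for $(f,H)$, the two slopes then lie strictly on the same side of
 each of the numbers $\pm j_i$.
 Consequently $(g,H')$ satisfies (c), and Remark~\ref{remark:nodes} shows that
 \[
  x\in N_{j_i}(g)\iff\theta(x)\in N_{j_i}(f)\qquad(x\in H').
 \]
 Together with \eqref{eq:theta}, this gives $H'\cap N_{j_i}(g)\cap J_i=F_i$.
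 Thus $(g,H')$ is as required.
\end{proof}

\subsection{Adding zigzags}
Fix a polygon $(f,H)$ as in Lemma~\ref{lem:polygon}, and put
\[
 \varphi_n(x)=h\sin\bigl(2\pi\min\{1,n\dist(x,H)\}\bigr).
\]
We need only three properties of these functions:
$\lVert\varphi_n\rVert\le h$;
$\varphi_n$ vanishes outside $\bar{B}(H,1/n)$;
and, for large $n$, it takes both values $\pm h$ within $1/n$ of every node.
In the limit, adding $\varphi_n$ to $f$ removes from $N_j(f)$
everything except the nodes.

\begin{lemma}\label{lem:zigzag}
 If $g_n\in C(I)$ and $\lVert g_n-f-\varphi_n\rVert\to0$, then
 $N_j(g_n)\to H\cap N_j(f)$ in $\K$ for each $j\in\{j_1,\dots,j_r\}$.
\end{lemma}

\begin{proof}
 As $I$ is compact, it is enough to show that
 $H\cap N_j(f)$ contains every subsequential limit of points $z_n\in N_j(g_n)$,
 and that each of its points is the limit of a sequence $z_n\in N_j(g_n)$.

 Suppose first that $z_n\in N_j(g_n)$ and $z_n\to x$ along a subsequence.
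 Passing to a further subsequence,
 we may assume that $\varphi_n(z_n)\to t\le h$ and, by symmetry,
 that each $z_n$ satisfies \eqref{eq:Nj} for $g_n$ with $\sigma=1$ on $[z_n,1]$.
 For a node $y>x$, choose $y_n\to y$ with $\varphi_n(y_n)=h$ for large $n$.
 Letting $n\to\infty$ in $g_n(y_n)-g_n(z_n)\le j(y_n-z_n)$ yields
 \begin{equation}\label{eq:limit}
  f(y)-f(x)+h-t\le j(y-x).
 \end{equation}
 If $x$ were not a node, then $t=0$, and \eqref{eq:limit} for the first node $y>x$
 would give $h\le\lvert f(y)-f(x)\rvert+j(y-x)$.
 This contradicts (b), as $f$ is affine between the nodes adjacent to $x$.
 So $x\in H$.
 Since $t\le h$, it follows from \eqref{eq:limit} and Remark~\ref{remark:nodes}
 that $x\in N_j(f)$.

 Now let $x\in H\cap N_j(f)$; by symmetry,
 assume that \eqref{eq:Nj} holds with $\sigma=1$ on $[x,1]$.
 Choose $x_n\to x$ with $\varphi_n(x_n)=h$ for large $n$,
 and let $z_n$ maximise $g_n(y)-jy$ over $y\in[x_n,1]$.
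 Then $z_n\in N_j(g_n)$ and
 \[
  f(z_n)+h-jz_n+o(1)\ge g_n(z_n)-jz_n\ge g_n(x_n)-jx_n=f(x)+h-jx+o(1).
 \]
 Every subsequential limit $z$ of $(z_n)$ therefore satisfies
 $z\ge x$ and $f(z)-f(x)\ge j(z-x)$.
 By Remark~\ref{remark:nodes}, this forces $z=x$. Hence $z_n\to x$.
\end{proof}

\subsection{Completion of the proof}
No node is an endpoint of any $J_i$.
Lemmas~\ref{lem:zigzag} and~\ref{lem:K}~(2) therefore show that
\[
 \Phi(g_n)\to\bigl(H\cap N_{j_i}(f)\cap J_i\bigr)_{i\le r}\in W
\]
for \emph{every} choice of functions $g_n$ with $\lVert g_n-f-\varphi_n\rVert<1/n$.
Since $W$ is open, there is an $n$ for which
the whole open ball of radius $1/n$ about $f+\varphi_n$ lies in $\Phi^{-1}(W)$;
otherwise we could choose all the $g_n$ outside $\Phi^{-1}(W)$.
The centre of this ball is within $3h$ of $f_0$ by (a).
This proves the key proposition, and with it Theorem~\ref{theorem:main}.\qed

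\begin{thebibliography}{10}

\bibitem{Banach}
S.~Banach, \emph{\"Uber die Baire'sche Kategorie gewisser Funktionenmengen},
Studia Math. \textbf{3} (1931), 174--179.

\bibitem{Jarnik}
V.~Jarn\'{\i}k, \emph{\"Uber die Differenzierbarkeit stetiger Funktionen},
Fund. Math. \textbf{21} (1933), 48--58.

\bibitem{Kechris}
A.~S. Kechris, \emph{Classical descriptive set theory},
Graduate Texts in Mathematics, vol.~156, Springer, New York, 1995.

\bibitem{Mazurkiewicz}
S.~Mazurkiewicz, \emph{Sur les fonctions non d\'erivables},
Studia Math. \textbf{3} (1931), 92--94.

\bibitem{Melleray}
J.~Melleray, \emph{Extensions of generic measure-preserving actions},
arXiv:1201.4447.

\bibitem{MellerayTsankov}
J.~Melleray and T.~Tsankov,
\emph{Generic representations of abelian groups and extreme amenability},
arXiv:1107.1698.

\bibitem{PreissSaito}
D.~Preiss and S.~Saito, \emph{Knot points of typical continuous functions},
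arXiv:1204.2887.

\bibitem{Saito}
S.~Saito, \emph{Residuality of families of $\F_{\sigma}$ sets},
arXiv:math/0506379.

\bibitem{thesis}
S.~Saito, \emph{Knot points of typical continuous functions and Baire category
in families of sets of the first class},
Ph.D. thesis, University College London, 2007.

\bibitem{Zajicek}
L.~Zaj\'{\i}\v{c}ek,
\emph{The differentiability structure of typical functions in $C[0,1]$},
Real Anal. Exchange \textbf{13} (1987/88).

\end{thebibliography}

\end{document}
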